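# A short proof of Glivenko's theorem for logics of finite height

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shapirovsky proved that if $L$ is a pretransitive polymodal logic whose extension $L[h]$ of height $h$ is $k$-tabular, then the $k$-variable fragment of $L[h+1]$ translates into $L$. We derive this translation from the deduction theorem by two short syntactic lemmas. The accompanying results on canonical frames, on which the original proof rests, then follow in a few lines. The argument also gives a shorter translation and a version with no tabularity hypothesis.

## 1. The theorem

Let $L$ be a normal modal logic with connectives $\bot,\to,\Diamond_0,\dots,\Diamond_{n-1}$. Put $D\varphi=\bigvee_{j<n}\Diamond_j\varphi$ and $D^{\le m}\varphi=\bigvee_{l\le m}D^l\varphi$. We assume that $L$ is *pretransitive*: it contains $D^{m+1}p\to D^{\le m}p$ for some $m$. Throughout,
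$$\Diamond=D^{\le m},\qquad \Box=\neg\Diamond\neg$$
are the master modalities, written $\Diamond^*,\Box^*$ in [11]. Define
$$B_0=\bot,\qquad B_{i+1}=p_{i+1}\to\Box(\Diamond p_{i+1}\vee B_i),\qquad L[i]=L+B_i .$$
A *$k$-formula* is a formula in the variables $p_0,\dots,p_{k-1}$. A logic is *$k$-tabular* if there are only finitely many $k$-formulas up to equivalence in it.

A *point* is an element of the $k$-canonical frame of $L$, that is, a maximal $L$-consistent set of $k$-formulas. Let $\le$ be the reflexive transitive closure of the union of the canonical relations. Write $x<y$ if $x\le y$ and $y\not\le x$. The *depth* $d(x)$ is the supremum of those $r$ for which there is a chain $x=x_1<\dots<x_r$.

**Theorem 1** (Shapirovsky [11, Theorems 5 and 6]). *Let $L$ be pretransitive, let $h,k<\omega$, and suppose that $L[h]$ is $k$-tabular. There are $k$-formulas $\beta_0,\dots,\beta_h$ with the following properties.*

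**(I)** *For every $k$-formula $\varphi$,*
$$\varphi\in L[h+1]\iff \bigwedge_{i\le h}\bigl(\Box(\Box\varphi\to\beta_i)\to\beta_i\bigr)\in L .$$

**(II)** *For every point $x$ and every $i\le h$, we have $\beta_i\in x$ iff $d(x)\le i$.*

**(III)** *If $d(x)>h$, then $d(y)=h+1$ for some $y\ge x$.*

Property (II) determines $\beta_i$ up to $L$-equivalence. So the $\beta_i$ are equivalent to the formulas $\mathbf B_{i,k}$ of [11], and (I) holds for any formulas satisfying (II).

### Previous work

The case $h=0$ of (I) is the modal form of Glivenko's theorem [5]. It is due to Matsumoto [9] for S4 and to Kudinov and Shapirovsky [7] for unimodal pretransitive logics. Syntactic proofs of such height-one theorems are known; see Espíndola [3] and Lávička and Přenosil [8]. For transitive logics, (II) and (III) go back to Shehtman [13], Fine [4] and Bellissima [1]. Darnière and Junker [2] study the corresponding principal ideals of co-Heyting algebras.

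The only proof of the full theorem that I know is the one in [11]. After identifying the points of depth at most $i$ with the canonical frame of $L[i]$, it takes three steps.

1. It defines each point of depth at most $h$ by a Jankov–Fine formula, verified by a back-and-forth induction. This gives (II). The later paper [12, Section 3] also defines these sets point by point.
2. It proves a maximality lemma using Stone compactness and Zorn's lemma, and deduces (III).
3. It derives (I) from (II) and (III) by a case analysis on depth.

### What is new

We prove (I) first, without semantics. The main observation is that an axiom of height $i+1$ can be deleted from any set of premises that derives all the axioms of height $i$. This takes three lines and replaces the maximality lemma. No formulas defining individual points are needed, and (III) becomes a corollary of the translation. The same argument gives the following result, which to my knowledge is also new.

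**Theorem 2.** *Let $L$ be pretransitive, let $h,k<\omega$, and let $\varphi$ be a $k$-formula.*

**(i)** *If $L[h]$ is $k$-tabular, then $\varphi\in L[h+1]$ iff $\Box(\Box\varphi\to\beta_h)\to\varphi\in L$.*

**(ii)** *With no tabularity hypothesis, $\varphi\in L[h+1]$ iff $\Box(\Box\varphi\to\theta)\to\varphi\in L$ for some $k$-formula $\theta\in L[h]$.*

These formulas have the shape of the antecedents of Hosoi's height axioms $((p\to A)\to p)\to p$ [6].

The new step is Lemma 1. Lemma 2 is the logical form of the fact that a congruence of finite index on a finitely generated algebra of finite type is compact (Rival and Sands [10]). Lemma 3 is the usual canonicity argument for the height axioms, as in [11, Proposition 8]. All three are proved below. The textbook facts (D), (A), (C1) and (C2) are proved in the appendix, so no cited result is used.

## 2. Derivability

Fix $k$. From now on, "formula" means "$k$-formula", except in the axioms $B_i$ and $B_i'$.

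Write $\Gamma\vdash\varphi$ if $\varphi$ is derivable from $\Gamma$ and the theorems of $L$ by modus ponens and necessitation $\psi/\Box_j\psi$. Substitution is not a rule. Thus $\vdash\varphi$ means $\varphi\in L$. Write $\Gamma\vdash\Delta$ if $\Gamma$ derives every member of $\Delta$, and $\Gamma\equiv\Delta$ if each set derives the other.

Derivable equivalents can be replaced under every connective, and $\psi\vdash\Box\psi$. The deduction theorem reads
$$\Gamma,\varphi\vdash\psi\iff\Gamma\vdash\Box\varphi\to\psi. \tag{D}$$
Since derivations are finite, it follows that
$$\Gamma\vdash\varphi\ \Longrightarrow\ \vdash\Box\chi_1\wedge\dots\wedge\Box\chi_r\to\varphi\quad\text{for some }\chi_1,\dots,\chi_r\in\Gamma,\ r\ge 0. \tag{D$'$}$$

Negating the variables of $B_i$ puts it in the equivalent form
$$B'_0=\bot,\qquad B'_{i+1}=p_{i+1}\vee\Box(\Box p_{i+1}\to B'_i).$$
Accordingly, for a set $\Theta$ of formulas put
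$$\Theta^+=\{\psi\vee\Box(\Box\psi\to\theta)\ :\ \psi\text{ a formula},\ \theta\in\Theta\},$$
and let $\Theta_0=\{\bot\}$ and $\Theta_{i+1}=\Theta_i^+$. Then $\Theta_i$ is the set of instances of $B_i'$, so
$$\varphi\in L[i]\iff\Theta_i\vdash\varphi. \tag{A}$$
Note that $\Theta\vdash\Theta^+$, because $\theta\vdash\Box(\Box\psi\to\theta)$.

## 3. The translation

**Lemma 1.** *Let $\Theta$ be a set of formulas, $\varphi$ a formula, and $\Gamma=\{\Box\varphi\to\theta:\theta\in\Theta\}$. The following are equivalent:*

- (a) $\Theta^+\vdash\varphi$;
- (b) $\Gamma\vdash\Theta$ *and* $\Theta\vdash\varphi$;
- (c) $\Gamma\vdash\varphi$.

*Proof.* We first show that for every set $\Delta$ and every $\delta\in\Theta^+$,
$$\Delta,\delta\vdash\Theta\ \Longrightarrow\ \Delta\vdash\Theta. \tag{$*$}$$
Let $\delta=\psi\vee\Box(\Box\psi\to\theta)$ with $\theta\in\Theta$, and suppose $\Delta,\delta\vdash\Theta$. Since $\psi\vdash\delta$, we have $\Delta,\psi\vdash\theta$. By (D), $\Delta\vdash\Box\psi\to\theta$, so $\Delta\vdash\Box(\Box\psi\to\theta)$. Hence $\Delta\vdash\delta$, and therefore $\Delta\vdash\Theta$.

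(a)⇒(b). Since $\Theta\vdash\Theta^+$, we have $\Theta\vdash\varphi$. Choose $\delta_1,\dots,\delta_r\in\Theta^+$ that together derive $\varphi$. As $\Gamma,\varphi\vdash\Theta$, we get $\Gamma,\delta_1,\dots,\delta_r\vdash\Theta$. Delete the $\delta_j$ one at a time by $(*)$.

(b)⇒(c). This is transitivity of $\vdash$.

(c)⇒(a). By (D′), $\vdash\bigwedge_j\Box\chi_j\to\varphi$ for finitely many $\chi_j\in\Gamma$. Each $\varphi\vee\Box\chi_j$ belongs to $\Theta^+$. So $\Theta^+\vdash\varphi$ by propositional logic. ∎

Tabularity is needed only to replace $\Theta_i$ by a single formula.

**Lemma 2.** *If the equivalence relation $\Theta\vdash\varphi\leftrightarrow\psi$ on formulas has finitely many classes, then $\Theta\equiv\{\gamma\}$ for some formula $\gamma$.*

*Proof.* Choose a representative of each class, with $\top$ representing its own class. Write $\overline\varphi$ for the representative of the class of $\varphi$. Let $\gamma$ be the conjunction of the equivalences $\chi\leftrightarrow\overline\chi$, where $\chi$ is a variable, or $\bot$, or one connective applied to representatives. There are finitely many such $\chi$, and $\Theta\vdash\gamma$.

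We show by induction that $\gamma\vdash\varphi\leftrightarrow\overline\varphi$ for every $\varphi$. For variables and $\bot$ this is a conjunct of $\gamma$. For $\varphi=c(\varphi_1,\dots,\varphi_r)$, put $\chi=c(\overline{\varphi_1},\dots,\overline{\varphi_r})$, so that $\overline\chi=\overline\varphi$. The induction hypothesis and replacement give $\gamma\vdash\varphi\leftrightarrow\chi$, and $\chi\leftrightarrow\overline\chi$ is a conjunct of $\gamma$.

Every $\theta\in\Theta$ has $\overline\theta=\top$. Hence $\gamma\vdash\Theta$. ∎

**Proof of Theorem 1(I) and Theorem 2(i).** Let $i\le h$. Since $\Theta_i\vdash\Theta_h$ and $L[h]$ is $k$-tabular, (A) shows that Lemma 2 applies to $\Theta_i$. Let $\gamma_i$ be the resulting formula, and put
$$\beta_i=\Box\gamma_i .$$
Then $\Theta_i\equiv\{\beta_i\}$.

Apply Lemma 1 with $\Theta=\Theta_i$. Its set $\Gamma$ satisfies $\Gamma\equiv\{\Box\varphi\to\beta_i\}$, because by (D), for every $\Delta$,
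$$\Delta\vdash\Gamma\iff\Delta,\varphi\vdash\Theta_i\iff\Delta,\varphi\vdash\beta_i\iff\Delta\vdash\Box\varphi\to\beta_i .$$
By (A) and (D), the three equivalent conditions of Lemma 1 therefore read:

- (a′) $\varphi\in L[i+1]$;
- (b′) $\Box(\Box\varphi\to\beta_i)\to\beta_i\in L$ and $\varphi\in L[i]$;
- (c′) $\Box(\Box\varphi\to\beta_i)\to\varphi\in L$.

Apply (a′)⇔(b′) for $i=h,h-1,\dots,0$. Since $L[0]$ contains every formula, this gives (I). Theorem 2(i) is (a′)⇔(c′) for $i=h$. ∎

## 4. The canonical frame

It remains to prove (II) and (III) for these $\beta_i$. We use the standard description of $\le$ and the existence lemma.

**(C1)** $x\le y$ iff, for every $\psi$, $\Box\psi\in x$ implies $\psi\in y$.

**(C2)** If $\Diamond\bigwedge\Sigma_0\in x$ for every finite $\Sigma_0\subseteq\Sigma$, then $\Sigma\subseteq y$ for some $y\ge x$.

In particular, $\Box\psi\in x$ iff $\psi\in y$ for all $y\ge x$.

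**Lemma 3.** *For every point $x$ and every $i<\omega$, we have $\Theta_i\subseteq x$ iff $d(x)\le i$.*

*Proof.* For $i=0$ both sides are false. For the induction step,
$$\begin{aligned}
\Theta_{i+1}\not\subseteq x
&\iff \psi\notin x,\ \Box\psi\in y,\ \theta\notin y\quad\text{for some }\psi,\ \theta\in\Theta_i,\ y\ge x\\
&\iff y\not\le x\text{ and }\Theta_i\not\subseteq y\quad\text{for some }y\ge x\\
&\iff d(y)>i\quad\text{for some }y>x\\
&\iff d(x)>i+1 .
\end{aligned}$$
The second equivalence is (C1), and the third is the induction hypothesis. ∎

**Proof of (II).** Since $\gamma_i\vdash\Theta_i$, (D) gives $\vdash\beta_i\to\theta$ for all $\theta\in\Theta_i$. So $\beta_i\in x$ implies $d(x)\le i$ by Lemma 3.

Conversely, let $d(x)\le i$. Every $y\ge x$ has depth at most $i$ and so contains $\Theta_i$. Hence $\Box\theta\in x$ for all $\theta\in\Theta_i$. Since $\Theta_i\vdash\beta_i$, (D′) gives $\beta_i\in x$. ∎

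**Proof of (III).** Let $d(x)>h$, so that $\beta_h\notin x$. Let $\varphi$ be any finite conjunction of members of $\Theta_{h+1}$. By (a′)⇒(b′), we have $\Box(\Box\varphi\to\beta_h)\notin x$, and hence $\Diamond(\varphi\wedge\neg\beta_h)\in x$. By (C2), some $y\ge x$ contains $\Theta_{h+1}\cup\{\neg\beta_h\}$. By Lemma 3 and (II), $d(y)=h+1$. ∎

This completes the proof of Theorem 1.

## 5. Further consequences

**Proof of Theorem 2(ii).** Apply Lemma 1 with $\Theta=\Theta_h$. If $\varphi\in L[h+1]$, then by (c), $\varphi$ is derivable from finitely many formulas $\Box\varphi\to\theta_j$ with $\theta_j\in\Theta_h$. Put $\theta=\bigwedge_j\theta_j\in L[h]$. Then $\Box\varphi\to\theta\vdash\varphi$, and (D) gives the required theorem of $L$.

Conversely, suppose $\theta\in L[h]$ and $\Box\varphi\to\theta\vdash\varphi$. From $\Gamma,\varphi\vdash\Theta_h$ and $\Theta_h\vdash\theta$ we get $\Gamma\vdash\Box\varphi\to\theta$. Thus $\Gamma\vdash\varphi$, and so $\varphi\in L[h+1]$. ∎

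**Logics over an intuitionistic base.** Section 3 and the preceding proof use only (D), (A), replacement, finiteness of derivations and of the signature, and *intuitionistic* propositional logic. With $L[i]$ defined as $L+B'_i$, they therefore prove Theorem 1(I) and Theorem 2 unchanged in two more settings.

* *Intermediate logics*, with $\Box\psi=\psi$. The proofs of Lemma 3 and (II) also apply, with prime theories ordered by inclusion as points. This gives the intuitionistic translation stated in [11].
* *Normal extensions of the intuitionistic modal logic* IS4, such as MIPC. Here (D) follows from the S4 axioms for $\Box$, as in the appendix. This is one answer to the question in [11, Section 5] about an analogue of the theorem for intuitionistic modal logics.

## Appendix: the textbook facts

**Proof of (D).** The formula $\Box\varphi$ is $L$-equivalent to the conjunction of all $\Box_{j_1}\cdots\Box_{j_l}\varphi$ with $0\le l\le m$. Hence $\varphi\vdash\Box\varphi$, which gives the implication from right to left.

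Also, $L$ contains $\Box\varphi\to\varphi$ and, by pretransitivity, $\Box\varphi\to\Box_j\Box\varphi$. The other implication follows by induction on derivations. The only step that is not propositional is necessitation. There, from $\Box\varphi\to\psi$ we derive $\Box_j\Box\varphi\to\Box_j\psi$, and hence $\Box\varphi\to\Box_j\psi$. ∎

**Proof of (A).** Substituting $\neg p_j$ for every $p_j$ turns each of $B_i,B'_i$ into an equivalent of the other. Thus $L[i]=L+B'_i$. This logic is the closure of $L$ and all substitution instances of $B'_i$ under modus ponens and necessitation. In such a derivation of a $k$-formula, replace all other variables by $\bot$. The result is a derivation from $\Theta_i$. The converse holds because $\Theta_i\subseteq L[i]$. ∎

**Proof of (C1) and (C2).** Let $E,E'$ be operators built from the identity and the $\Diamond_j$ by composition and disjunction. In $L$ they are monotone and preserve finite disjunctions. Put $xR_Ey$ iff $E\psi\in x$ for all $\psi\in y$. The $R_{\Diamond_j}$ are the canonical relations, and the identity operator gives equality.

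Suppose $E\bigwedge\Sigma_0\in x$ for all finite $\Sigma_0\subseteq\Sigma$. Then $\Sigma\cup\{\neg\psi:E\psi\notin x\}$ is consistent. Otherwise $L$ would contain some $\bigwedge\Sigma_0\to\bigvee_t\psi_t$ with every $E\psi_t\notin x$, and applying $E$ gives a contradiction. By Lindenbaum's lemma, $\Sigma\subseteq y$ for some $y$ with $xR_Ey$.

If $xR_{EE'}z$, applying this to $\Sigma=\{E'\psi:\psi\in z\}$ gives $xR_EyR_{E'}z$ for some $y$. The converse is immediate. Also $R_{E\vee E'}=R_E\cup R_{E'}$: if $\psi,\psi'\in y$ witness the failure of $xR_Ey$ and $xR_{E'}y$, then $\psi\wedge\psi'$ witnesses the failure of $xR_{E\vee E'}y$.

Consequently $R_{D^{\le l}}$ is reachability in at most $l$ steps. For every $l\ge m$, the operator $D^{\le l}$ is $L$-equivalent to $\Diamond$. Hence $R_\Diamond$ is $\le$. This is (C1) in dual form, and (C2) is the existence statement above for $E=\Diamond$. ∎
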